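# On Truthful Mechanisms for Binary Chores: Constant Maximin Share Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the assignment of $m$ indivisible chores to $n$ strategic agents, without payments, when every chore costs every agent either 0 or 1. For binary *goods*, deterministic truthful mechanisms give each agent her full maximin share (MMS), but they rely on withholding goods, and chores cannot be withheld. For chores, the best published deterministic guarantee is an $O(\log(m/n))$ approximation, even when costs are binary. Can the approximation be constant?

We show that it can. We give a deterministic, truthful and Pareto-efficient mechanism under which an agent whose MMS is $\mu$ incurs cost at most $\lceil 3\mu/2\rceil\le 2\mu$, for all $n$ and $m$. For at most three agents the cost is at most $\mu$. For every $\varepsilon>0$, a variant guarantees cost at most $(1+\varepsilon)\mu+2^{1/\varepsilon}$. Both mechanisms run in time $O(nm)$. The question for general additive costs is not resolved here.

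## 1 Introduction

When a group divides a set of tasks, each member knows better than anyone else which tasks she minds doing. A rule that uses this information should be *truthful*: misreporting should never lower an agent's cost. It should also be fair. The standard share-based benchmark for indivisible items is the *maximin share* (MMS) [6]. For chores, this is the lowest cost an agent can secure by splitting them into $n$ bundles and taking the worst one.

Aziz, Li and Wu [3] initiated the study of truthful MMS approximation for chores. They gave a deterministic mechanism with ratio $O(\log(m/n))$ for additive costs. Randomization has since been shown to give a constant ratio [12], but for deterministic mechanisms the question has stayed open.

We consider the most basic case, that of *binary* costs, in which each agent reports which chores she minds and which are free for her. This case is easy without incentives [2]: give each chore that is free for someone to such an agent, and deal out the rest in turn. However, that rule can be manipulated. Suppose agent 2 minds both of two chores, and agent 1 minds only the second. If the dealing starts with agent 1, she receives the second chore. If she pretends to mind both, she is dealt the first chore instead and pays nothing.

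For binary goods, the analogous manipulation is prevented by leaving unwanted goods unallocated [4, 10]. That remedy is not available for chores. We therefore ask:

> *Is there a deterministic truthful mechanism for binary chores whose MMS approximation is independent of the numbers of agents and chores?*

The mechanism of [3] is a *serial-quota* mechanism: agents act in a fixed order, and each picks a fixed number of the remaining chores. No mechanism of this kind answers the question, since an agent may mind exactly the chores that remain at her turn (Claim A.1).

### 1.1 Our Main Result: A Constant Guarantee

Let $S_i$ be the set of chores that agent $i$ minds. Her MMS is $\lceil |S_i|/n\rceil$. Our main result guarantees her the MMS she would have if there were about $2n/3$ agents.

**Theorem 1.** *For every $n$ and $m$ there is a deterministic mechanism for binary chores that is truthful and Pareto-efficient, runs in time $O(nm)$, and gives every agent $i$ cost at most*
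$$\left\lceil \frac{|S_i|}{\lfloor 2n/3\rfloor+1}\right\rceil .$$

**Proof outline.** We split the agents into teams, and say that a team minds a chore if all of its members do. The first team starts with a list of all the chores. The other teams enter one at a time, and each entering team takes one end of every existing list. At the end, each team deals its lists cyclically to its members.

The key property is that a team's reports affect only the *lengths* of its lists. Each list is a prefix of a sequence determined by the other teams, so a member cannot change which positions are dealt to her. She can shorten a list by lying, but each chore she removes in this way is matched by a chore she minds and must take (Proposition 3.2).

For fairness, we show that a team holds a long list only if it has passed proportionally many chores that it minds to other teams (Lemma 3.4). Summing over the lists bounds the cost of each member (Proposition 3.5).

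### 1.2 Implications of Our Main Result

#### 1.2.1 Approximating the Maximin Share

**Application 1.** *Under the mechanism of Theorem 1, an agent with MMS $\mu$ incurs cost at most $\lceil 3\mu/2\rceil\le 2\mu$. If $n\le 3$, she incurs cost at most $\mu$.*

Even for two agents, this separates binary from general additive costs, for which the best deterministic truthful ratio is $2-1/\lfloor m/2\rfloor$ [11].

Using more teams brings the multiplicative loss arbitrarily close to 1, in exchange for an additive term that depends on neither $n$ nor $m$.

**Theorem 2.** *For every $\varepsilon>0$, $n$ and $m$ there is a deterministic mechanism for binary chores that is truthful and Pareto-efficient, runs in time $O(nm)$, and gives an agent with MMS $\mu$ cost at most $(1+\varepsilon)\mu+2^{1/\varepsilon}$.*

#### 1.2.2 Chores with Public Prices

Costs are *restricted additive* if each chore $e$ has a public price $w_e>0$ and costs each agent either $w_e$ or $0$. Sun and Chen [13] gave a randomized truthful mechanism for this class. We obtain deterministic guarantees when the prices are few or well separated.

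**Application 2.** *For restricted additive costs with $k$ distinct prices, there is a deterministic, truthful and Pareto-efficient $(3/2+k)$-MMS mechanism. If any two distinct prices differ by a factor of at least 2, the same mechanism is $7/2$-MMS for every $k$.*

#### 1.2.3 Technical Contributions

**What we build on.** Our rule for cutting a list is a discrete, weighted form of the two-agent mechanism of Bei, Huzhang and Suksompong [5]. Letting newcomers take a part of every existing holding is Fink's lone-chooser scheme [8]. For a *divisible* chore, Francis [9] already obtained a truthful and proportional mechanism for any number of agents. Our mechanism with one agent per team should be viewed as a discrete counterpart of his result.

**Teams.** With one agent per team, an agent may hold $2^{n-2}$ lists and may lose a chore to rounding in each of them. This gives no constant approximation, because her MMS may be 1. Teams make the number of lists independent of $n$. Each team's dealing is determined by the reports of the other teams, an idea similar to partition mechanisms for impartial selection [1].

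**Rounding only once.** With three teams, no team holds more than two lists. Dealing two lists in opposite cyclic directions, with suitably chosen integer offsets in the cuts, removes the additive loss.

### 1.3 Future Work

The main problem we leave open is whether a constant ratio is possible for general additive costs. Our method does not settle this even for arbitrary public prices, because an agent could then take a cheap chore in order to shed an expensive one.

For binary costs and $n\ge4$, our results place the best truthful ratio in $[1,2]$, and we do not know its value. Our mechanisms also do not aim at envy-freeness up to one chore. In the divisible setting, Francis [9] suspects that truthfulness and envy-freeness are incompatible.

### 1.4 Related Work

#### 1.4.1 Truthful Assignment of Indivisible Chores

Aziz, Li and Wu [3] also show that their logarithmic bound is tight for sequential picking. Li et al. [11] characterize the truthful mechanisms for two agents with additive costs. Lin, Tao, Wu and Zhang [12] give a mechanism that is truthful in expectation and $1.97$-MMS in every outcome.

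Sun and Chen [13] show that deterministic truthfulness, Pareto-efficiency and equitability-based fairness are incompatible even for binary costs. Our results show that share-based fairness is compatible with the first two properties, up to a constant factor.

#### 1.4.2 Binary Preferences

For binary goods, truthful, fair and efficient mechanisms were given by Chen et al. [7] in the divisible case, and by Halpern et al. [10] and Babaioff, Ezra and Feige [4] in the indivisible case. All of them may leave goods unallocated. The papers [5, 9] allocate the whole resource, but it is divisible and may be cut anywhere.

## 2 The Model

There is a set $N$ of $n$ agents and a set $M=\{1,\dots,m\}$ of chores.

### 2.1 Costs and Shares

Agent $i$ has a private set $S_i\subseteq M$ of chores that she *minds*. The other chores are *free* for her. Her cost for a bundle $A$ is $|A\cap S_i|$.

**Definition 2.1 (MMS).** The maximin share of an agent is the minimum, over partitions of $M$ into $n$ bundles, of her largest cost for a bundle. For binary costs it is $\mu_i=\lceil |S_i|/n\rceil$.

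### 2.2 Mechanisms

A *mechanism* maps each profile of reported sets to a partition $(A_1,\dots,A_n)$ of $M$. It is *$\rho$-MMS* if every truthful agent always incurs cost at most $\rho\mu_i$.

**Definition 2.2 (Truthfulness).** A mechanism is truthful if, for every agent and all reports of the others, no report gives her a lower true cost than reporting $S_i$.

**Definition 2.3 (Pareto-efficiency).** A mechanism is Pareto-efficient if, at every profile, no other partition lowers one agent's cost without raising another's.

A partition that minimizes the sum of the costs has this property.

### 2.3 Team Mechanisms

Fix a partition of $N$ into nonempty *teams* $G_1,\dots,G_K$. Let
$$g_k=|G_k|,\qquad n_k=g_1+\dots+g_k,\qquad D_k=\bigcap_{i\in G_k}S_i,$$
where the sets $S_i$ are the reported ones. For each $h<k$, fix an integer *offset* $\gamma_{h,k}\in\{0,\dots,n_k-1\}$.

A *list* is a sequence of distinct chores that is owned by a team. To *release* a chore $e\notin D_k$ to team $k$ is to assign it permanently to the lowest-indexed member of $G_k$ who reports it free. Given a sequence $(e_1,e_2,\dots)$ and a set $D$, we write
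$$D(x,y)=|\{t : x<t\le y,\ e_t\in D\}|,$$
which is $0$ if $y\le x$.

**Definition 2.4 (Cut).** Let $(e_1,\dots,e_r)$ be a list of team $h$, and let $k>h$. Its *cut point* for team $k$ is the largest $x\in\{0,\dots,r\}$ such that
$$g_k\cdot D_k(0,x)\ \le\ n_{k-1}\cdot D_h(x,r)+\gamma_{h,k}. \tag{1}$$
The cut point exists because $x=0$ satisfies (1). The cut has two effects.

1. Among $e_1,\dots,e_x$, the chores in $D_k$ remain in team $h$'s list, in the same order. The others are released to team $k$.
2. Among $e_r,e_{r-1},\dots,e_{x+1}$, the chores in $D_h$ form a new list of team $k$, in this reversed order. The others are released to team $h$.

**Definition 2.5 (Team mechanism).** Initially team 1 owns the list $(1,\dots,m)$. In *stage* $k=2,\dots,K$, every list owned by a team $h<k$ is cut for team $k$.

After stage $K$, each list is *dealt* to its team. Number the members of team $k$ by the residues modulo $g_k$. A list dealt *forward* deals its $t$-th chore to member $t$. A list dealt *backward* deals it to member $1-t$. A dealt chore in $D_k$ is assigned to the member to whom it is dealt, and any other dealt chore is released to team $k$.

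We regard empty lists as lists, so their number and origin do not depend on the reports. Team 1 owns one list, and team $k\ge2$ owns $2^{k-2}$ lists. The direction in which each list is dealt is fixed in advance.

Every chore is assigned exactly once. An implementation can skip empty lists, so each stage takes $O(m)$ time apart from releases, and each release takes $O(n)$ time. The total running time is $O(nm)$.

## 3 A Constant Guarantee for Binary Costs

We first show that every team mechanism is Pareto-efficient (Section 3.1) and truthful (Section 3.2). We then bound the costs (Section 3.3), and finally choose the parameters that prove Theorem 1 (Section 3.4).

### 3.1 Pareto-efficiency

**Proposition 3.1.** *Every team mechanism minimizes the sum of the reported costs, and hence is Pareto-efficient.*

*Proof.* We claim that after stage $k$, a chore in a list of team $h$ belongs to $D_j$ for every $j\le k$ with $j\ne h$. This is vacuous for $k=1$. A cut preserves it, since the chores kept by team $h$ lie in $D_k$ and those passed to team $k$ lie in $D_h$.

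A released chore is free for its recipient. Any other chore is dealt from a final list of some team $h$ and lies in $D_h$. By the claim it lies in every $D_j$, so every agent minds it. Thus a chore contributes to the total cost only if it does so in every partition. ∎

### 3.2 Truthfulness

**Proposition 3.2.** *Every team mechanism is truthful.*

*Proof.* Fix an agent $i\in G_k$ and the reports of the others. We compare the *truthful run* with a *lying run*, in which $i$ reports some other set. Let $D$ and $D'$ be the values of $D_k$ in the two runs. The sets $D_j$ with $j\ne k$ are the same in both runs, and so are all stages before stage $k$.

All teammates of $i$ report that they mind the chores of $D$. Hence, in either run, $i$ receives every chore of $D$ that is released to team $k$, and every chore of $D$ that is dealt to her. She truly minds all of these chores.

Fix one of team $k$'s lists. At any moment, let $P$ and $P'$ be its contents in the truthful and the lying run. Let $R$ be the set of chores of $D$ released to team $k$ so far in the lying run, either by the cut that created this list or by later cuts of it. We prove the following invariant:

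> $(\ast)$ $P$ and $P'$ are prefixes of a common sequence, and $|D\cap(P\setminus P')|\le |R|$.

*Step 1: creation of the list.* If $k=1$, then $P=P'$ and $(\ast)$ holds. Otherwise the list is cut from a list $(e_1,\dots,e_r)$ of some team $h<k$, and that list is the same in both runs. Both $P$ and $P'$ are prefixes of the sequence of chores of $D_h$ in $(e_r,\dots,e_1)$.

Let $x$ and $x'$ be the two cut points, and let $\gamma=\gamma_{h,k}$. If $x'\le x$, then $P\setminus P'$ is empty. Suppose that $x'>x$. Then $x+1$ violates (1) in the truthful run, while $x'$ satisfies (1) in the lying run. Therefore
$$g_k D(0,x+1)\ >\ n_{k-1}D_h(x+1,r)+\gamma\ \ge\ n_{k-1}D_h(x',r)+\gamma\ \ge\ g_kD'(0,x').$$
By integrality, $D'(0,x')\le D(0,x+1)-1\le D(0,x)$. Hence
$$|D\cap(P\setminus P')|\ \le\ D(0,x')-D(0,x)\ \le\ D(0,x')-D'(0,x')\ \le\ (D\setminus D')(0,x').$$
The chores counted on the right are released to team $k$ in the lying run, which proves $(\ast)$.

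*Step 2: a later cut.* Suppose $(\ast)$ holds before stage $j>k$. Let the common sequence be $(e_1,e_2,\dots)$, and let $P$ and $P'$ have lengths $r$ and $r'$. The invariant says that $D(r',r)\le|R|$.

Let $x\le r$ and $x'\le r'$ be the two cut points, and let $\gamma=\gamma_{k,j}$. After the cut, both lists are prefixes of the subsequence of chores in $D_j$, and the new value of $|D\cap(P\setminus P')|$ is at most $D(x',x)$.

If $x'\ge x$, this is $0$. If $x'=r'$, it is at most $D(r',r)\le|R|$. In the remaining case, $x'<x$ and $x'<r'$. Then $x'+1$ violates (1) in the lying run, while $x$ satisfies (1) in the truthful run. Therefore
$$n_{j-1}D'(x'+1,r')+\gamma\ <\ g_jD_j(0,x'+1)\ \le\ g_jD_j(0,x)\ \le\ n_{j-1}D(x,r)+\gamma.$$
By integrality, $D'(x',r')\le D'(x'+1,r')+1\le D(x,r)$. Hence
$$\begin{aligned}
D(x',x)&=D(x',r)-D(x,r)\\
&\le D(x',r')+D(r',r)-D'(x',r')\\
&\le |R|+(D\setminus D')(x',r').
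\end{aligned}$$
The chores counted by the last term are released to team $k$ by this cut in the lying run. They are new elements of $R$, so $(\ast)$ is preserved.

*Step 3: dealing.* In the truthful run, the cost of $i$ is exactly the number of chores of $D$ dealt to her, since every other chore she receives is free for her.

Consider one final list. Since $P$ and $P'$ are prefixes of a common sequence, a chore in both is dealt to the same member in both runs. By $(\ast)$, the number of chores of $D$ dealt to $i$ from $P$ is at most the number dealt to her from $P'$, plus $|R|$.

Now sum over team $k$'s lists. In the lying run, the final lists $P'$ and the sets $R$ are pairwise disjoint, and $i$ receives and minds every chore counted in this upper bound. So her true cost in the lying run is at least her cost in the truthful run. ∎

### 3.3 Bounding the Costs

In this section all sets and costs refer to the reported profile. The guarantee thus holds for any truthful agent, whatever the others report.

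For a cut at point $x$, write $a=D_k(0,x)$ and $b=D_h(x,r)$. These are the lengths of the two resulting lists. We first show that they are nearly in the ratio $n_{k-1}:g_k$.

**Lemma 3.3 (Balance).** *Every cut with offset $\gamma$ in stage $k$ satisfies*
$$\gamma-(n_k-1)\ \le\ g_ka-n_{k-1}b\ \le\ \gamma.$$

*Proof.* The upper bound is (1). If $x=r$, then $b=0$, and the lower bound follows from $\gamma\le n_k-1$. Otherwise $x+1$ violates (1). Moving from $x$ to $x+1$ changes each count by at most one, so by integrality
$$g_k(a+1)\ \ge\ n_{k-1}(b-1)+\gamma+1.$$
Since $g_k+n_{k-1}=n_k$, this is the lower bound. ∎

Each list keeps count of chores that its owner minds but has avoided. We call this count the *record* of the list. The initial list has record $0$. In a cut, the new list gets record $a$, and the record of the old list increases by $b$.

The chores counted in the records of team $h$ belong to $D_h$. Once such a chore is counted, it lies in a list of another team, and it can never return to team $h$. This is because a cut moves chores only to the list's owner or to the entering team. So no chore is counted twice for team $h$, and none of them is assigned to a member of $G_h$. If $i\in G_h$ incurs cost $c_i$, then
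$$\text{(sum of the records of team $h$'s lists)}\ \le\ |S_i|-c_i. \tag{2}$$

After stage $k$, the *excess* of a list of team $h$ with length $\ell$ and record $\sigma$ is
$$(n_k-g_h)\,\ell-g_h\,\sigma.$$
The initial list has excess $0$.

**Lemma 3.4 (Excess).** *In a cut with offset $\gamma$ in stage $k$, the new list has excess at most $n_k-1-\gamma$, and the excess of the old list increases by at most $\gamma$.*

*Proof.* The new list has length $b$ and record $a$. Its excess is $n_{k-1}b-g_ka$, and Lemma 3.3 applies.

Suppose the old list had length $\ell$ and record $\sigma$. Its excess after the cut is
$$(n_k-g_h)a-g_h(\sigma+b)=\big[(n_{k-1}-g_h)(a+b)-g_h\sigma\big]+\big[g_ka-n_{k-1}b\big].$$
Since $a+b\le\ell$ and $n_{k-1}\ge g_h$, the first bracket is at most the previous excess. The second is at most $\gamma$ by Lemma 3.3. ∎

Call a set of final lists of a team of size $g$ a *block* if it meets two conditions:

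1. Its total excess is at most $n-1$.
2. Each member is dealt at most $\lceil\ell/g\rceil$ of its chores, where $\ell$ is its total length.

A single list always meets the second condition.

**Proposition 3.5.** *If the final lists of a team of size $g$ can be partitioned into $p$ blocks, then every member $i$ incurs cost*
$$c_i\ \le\ \left\lceil\frac{|S_i|}{n-g+1}\right\rceil+p-1.$$

*Proof.* Consider a block with total length $\ell$ and total record $\sigma$, from which $i$ is dealt $s$ chores. We claim that
$$(n-g)(s-1)\le\sigma. \tag{3}$$
This is clear if $s=0$. Otherwise, the second condition gives $\ell\ge g(s-1)+1$. The first condition then gives
$$(n-g)\big(g(s-1)+1\big)\le g\sigma+n-1.$$
That is, $g(n-g)(s-1)\le g\sigma+g-1$. Dividing by $g$ and using integrality proves (3).

Agent $i$ pays only for chores dealt to her. Summing (3) over the blocks and applying (2) gives $(n-g)(c_i-p)\le|S_i|-c_i$. Equivalently,
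$$(n-g+1)(c_i-p)\le|S_i|-p.$$
Thus the integer $c_i-p$ is strictly less than $|S_i|/(n-g+1)$, which is the required bound. ∎

### 3.4 Proof of the Main Result

*Proof of Theorem 1.* The case $n=1$ is trivial. For $n\ge 2$ we use team mechanisms, which are truthful and Pareto-efficient by Propositions 3.1 and 3.2. It remains to bound the costs.

For $n=2$, use two singleton teams and offset $0$. By Lemma 3.4, each team's single list has excess at most $1=n-1$. Proposition 3.5 gives cost at most $\lceil|S_i|/2\rceil$.

For $n\ge3$, use three nonempty teams of size at most $\lceil n/3\rceil$, with offsets
$$\gamma_{1,2}=0,\qquad \gamma_{1,3}=n-1,\qquad \gamma_{2,3}=0.$$
Deal team 3's second list backward, and all other lists forward. By Lemma 3.4, the final excesses are bounded as follows.

- Team 1's list has excess at most $\gamma_{1,2}+\gamma_{1,3}=n-1$.
- Team 2's list has excess at most $(n_2-1)+\gamma_{2,3}\le n-1$.
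- Team 3's two lists have total excess at most $(n-1-\gamma_{1,3})+(n-1-\gamma_{2,3})=n-1$.

Let team 3's lists have lengths $\ell_1$ and $\ell_2$. Their chores are dealt to the residues modulo $g_3$ of the integers $1,\dots,\ell_1$ and $0,-1,\dots,1-\ell_2$. Together these are $\ell_1+\ell_2$ consecutive integers, so each member is dealt at most $\lceil(\ell_1+\ell_2)/g_3\rceil$ chores.

Hence the lists of each team form a single block. Proposition 3.5 applies with $p=1$, and
$$n-g+1\ \ge\ n-\lceil n/3\rceil+1\ =\ \lfloor 2n/3\rfloor+1. \qquad ∎$$

## 4 Implications for Fair Division

### 4.1 The Maximin Share

*Proof of Application 1.* Let $d=\lfloor2n/3\rfloor+1$, so that $d>2n/3$. Since $|S_i|\le n\mu_i$, we have $\lceil|S_i|/d\rceil\le\lceil3\mu_i/2\rceil$. This is at most $2\mu_i$, because $\mu_i$ is an integer. For $n\le3$ we have $d=n$, and the bound is $\mu_i$. ∎

*Proof of Theorem 2.* Assume $n\ge2$, and let $K=\min\{n,\lceil1/\varepsilon\rceil+1\}$. Use $K$ nonempty teams of size at most $\lceil n/K\rceil$. Set all offsets to $0$ and deal all lists forward. Truthfulness and Pareto-efficiency follow from Propositions 3.1 and 3.2.

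By Lemma 3.4, every final list has excess at most $n-1$, and so is a block by itself. Each team has at most $2^{K-2}\le2^{1/\varepsilon}$ lists.

Let $d=n-\lceil n/K\rceil+1$. If $K=n$, then $d=n$. Otherwise $K-1\ge 1/\varepsilon$, and so $d>n(K-1)/K\ge n/(1+\varepsilon)$. In both cases $|S_i|/d\le(1+\varepsilon)\mu_i$. Proposition 3.5 now gives
$$c_i\ \le\ \lceil|S_i|/d\rceil+2^{K-2}-1\ \le\ (1+\varepsilon)\mu_i+2^{1/\varepsilon}. \qquad ∎$$

### 4.2 Chores with Public Prices

*Proof of Application 2.* Run the mechanism of Theorem 1 separately on the chores of each price. An agent's cost is a positive combination of her binary costs in these runs, and truthful reporting minimizes each of them. So the mechanism is truthful. Each chore that is free for someone goes to such an agent, so the total cost is minimized and the mechanism is Pareto-efficient.

Fix an agent with MMS $\mu$. Let $s_w$ be the number of chores of price $w$ that she minds, and let $W=\{w:s_w>0\}$. By the definition of the MMS, $\sum_w ws_w\le n\mu$, and $w\le\mu$ for every $w\in W$. With $d=\lfloor2n/3\rfloor+1$, her cost is at most
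$$\sum_{w\in W}w\left\lceil\frac{s_w}{d}\right\rceil\ \le\ \frac{n\mu}{d}+\sum_{w\in W}w\ \le\ \frac32\,\mu+\sum_{w\in W}w.$$
The last sum is at most $k\mu$. If distinct prices differ by a factor of at least 2, it is at most $\mu(1+\frac12+\frac14+\cdots)=2\mu$. ∎

## Appendix A: Missing Proof from Section 1

The following claim is essentially the lower bound of [3] for sequential picking. We include a proof to show that it uses only binary costs.

**Claim A.1.** *Let $m>n$. If a serial-quota mechanism is $\rho$-MMS for binary costs, then $\rho\ge\frac14\min\{n,\ln(m/n)\}$.*

*Proof.* Assume $\rho<n/4$. Define a profile along the picking order by letting each agent mind exactly the chores that remain at her turn. This is well defined, since those chores depend only on the earlier picks.

If $r\ge n$ chores remain, the agent's quota is at most $\rho\lceil r/n\rceil\le2\rho r/n$. So at least $r(1-2\rho/n)\ge re^{-4\rho/n}$ chores remain after her turn. Consider the first turn after which fewer than $n$ chores remain. At most $n$ turns have occurred, so $me^{-4\rho}<n$. Hence $\rho>\frac14\ln(m/n)$. ∎
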